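\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact ranges for vertical and conical square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all $p\in(1,\infty)$ for which the vertical and conical square functions of the heat and Poisson semigroups of a complex elliptic operator $L$ are bounded on $L^p$. For the conical Poisson square function the upper endpoint is a new critical exponent. It is not determined by $p_+(L)$, and we describe all the values it can take.
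\end{abstract}

\maketitle

\section{Introduction}

Our aim is to identify the range of boundedness of the conical square function of a Poisson semigroup, which was left open by Auscher, Hofmann and Martell \cite{AHM}. We begin with their result.

Consider $L=-\dv(A\nabla)$ on $\RR^n$, where $A$ is a complex measurable matrix with $\operatorname{Re}A\xi\cdot\overline\xi\ge\lambda|\xi|^2$ and $|A|\le\Lambda$. For a function $F$ on $\RR^{n+1}_+$ set
\begin{gather*}
SF(x)=\Big(\iint_{|x-y|<t}|F(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\qquad
VF(x)=\Big(\int_0^\infty|F(x,t)|^2\,\frac{dt}{t}\Big)^{1/2},\\
NF(x)=\sup_{r>0}\Big(\int_r^{2r}\!\!\int_{|x-y|<t}|F(y,t)|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
\end{gather*}
The last one is the averaged non-tangential maximal function, and $NF\le SF$. The four square functions are
\begin{align*}
G_hf&=V(t\nabla_y e^{-t^2L}f),&\calG_hf&=S(t\nabla_y e^{-t^2L}f),\\
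G_Pf&=V(t\nabla_{y,t}e^{-tL^{1/2}}f),&\calG_Pf&=S(t\nabla_{y,t}e^{-tL^{1/2}}f).
\end{align*}
Boundedness on $L^p$ always refers to the a priori inequality on $L^2\cap L^p$. As in \cite{A}, $(p_-(L),p_+(L))$ and $(p_-(L),q_+(L))$ are the largest open subintervals of $(1,\infty)$ on which $e^{-tL}$ and $\sqrt t\,\nabla e^{-tL}$, respectively, are uniformly bounded. We write $1/p^*=(1/p-1/n)_+$.

\begin{proposition}[\cite{A}, {\cite[Theorem 3.1]{AHM}}]\label{old}
On $L^p$, $G_h$ and $G_P$ are bounded if $p_-(L)<p<q_+(L)$, $\calG_h$ is bounded if $p_-(L)<p<\infty$, and $\calG_P$ is bounded if $p_-(L)<p<p_+(L)^*$.
\end{proposition}

It is also shown in \cite{AHM} that these open intervals cannot be enlarged, with the possible exception of the bound $p_+(L)^*$. This threshold has persisted since. It appears in the weighted theory of Martell and Prisuelos-Arribas \cite{MP} and in the recent tent space estimates of \cite{AHLR}. It also appears in the solution of the Dirichlet problem for block systems by Auscher and Egert \cite{AE}, who regard their ranges as likely to be sharp. (With $L^p$ in place of $L^2$ averages in $N$, Mayboroda \cite{May} showed that one cannot leave the semigroup range.)

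It turns out that $p_+(L)^*$ is the best bound expressible in terms of $p_+(L)$, but is not in general the endpoint for a given $L$. The endpoint depends on how the energy of solutions concentrates at small scales. Write $\av{F}_E=(\fint_E|F|^2)^{1/2}$. For a cube $Q$, let $\calD_j(Q)$ be the family of its $2^{jn}$ dyadic subcubes of generation $j$, and for $2\le p\le\infty$ let
\[
[F]_{p,j,Q}=\Big(2^{-jn}\sum_{P\in\calD_j(Q)}\av{F}_P^p\Big)^{1/p},
\]
with a maximum if $p=\infty$. Let $M_p(j)$ be the least constant such that
\[
[\nabla u]_{p,j,Q}\le M_p(j)\,\av{\nabla u}_{3Q}
\]
for all cubes $Q$ and all weak solutions $u\in H^1(3Q)$ of $Lu=0$. For $s>0$ define
\[
\kappa(p)=\lim_{j\to\infty}\frac{\log_2M_p(j)}{j},\qquad
r_s(L)=\sup\{p\in[2,\infty):\kappa(p)<1+s\}.
\]
We shall see that the limit exists, and that the same formula with $s=0$ gives $p_+(L)$.

\begin{theorem}\label{main}
Let $1<p<\infty$.
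\begin{enumerate}
\item Each of $G_h$, $G_P$ is bounded on $L^p$ if and only if $p_-(L)<p<q_+(L)$.
\item $\calG_h$ is bounded on $L^p$ if and only if $p>p_-(L)$.
\item $\calG_P$ is bounded on $L^p$ if and only if $p_-(L)<p<r_1(L)$.
\end{enumerate}
\end{theorem}

The main point is the upper bound in (3). The rest adds the endpoints to \cite{AHM}. Endpoint results for the Riesz transform and for adapted Hardy spaces are in \cite{AE}, and the failure of the conical estimates at $p_-(L)$ could also be derived from them.

If $p_+(L)=\infty$, then $r_s(L)=\infty$ for all $s$. Otherwise $n\ge3$, and the possibilities are as follows.

\begin{theorem}\label{values}
Let $n\ge3$, $s>0$, $2<p<\infty$ and $2<r\le\infty$. There is an operator $L$ on $\RR^n$ with $p_+(L)=p$ and $r_s(L)=r$ if and only if
\begin{equation}\label{region}
\frac1r=\Big(\frac1p-\frac sk\Big)_+\quad\text{for some real number $k$ with}\quad\frac{2p}{p-2}<k\le n .
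\end{equation}
Moreover, for a given $L$ one can take $k\ge(1/q_+(L)-1/p_+(L))^{-1}$.
\end{theorem}

One may think of $k$ as the codimension of the set where solutions are singular. Take $s=1$. The value $k=n$ gives $r_1(L)=p_+(L)^*$. This occurs for every possible value of $p_+(L)$, and it is forced when $p_+(L)=q_+(L)^*$. In the other direction, every possible value $p_+(L)>4$ is compatible with boundedness of $\calG_P$ on all $L^p$, $2\le p<\infty$, while this never happens if $p_+(L)\le4$.

The method applies to other functions of $L$. For real $m\ge0$ put
\[
\calG_{m,P}f=S\big(t\nabla_{y,t}((t^2L)^me^{-tL^{1/2}}f)\big).
\]

\begin{proposition}\label{more}
Let $2<p<\infty$.
\begin{enumerate}
\item $\calG_{m,P}$ is bounded on $L^p$ if and only if $p<r_s(L)$, where $s=2m+1$ if $m$ is an integer and $s=2m$ if it is not.
\item If $m>0$ is not an integer, $f\mapsto S((t^2L)^me^{-t^2L}f)$ is bounded on $L^p$ if and only if $p<r_{2m}(L)$.
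\item $f\mapsto N(e^{-tL^{1/2}}f)$ is bounded on $L^p$ if and only if $p<r_1(L)$.
\end{enumerate}
\end{proposition}

By Theorem \ref{values}, $r_s(L)$ is finite for some $L$ as soon as $n>2s+2$. Hence the question in \cite[Remark 3.6]{AHM}, whether $\calG_{m,P}$ is bounded for all $2<p<\infty$ and all real $m>0$, has a negative answer. The square function in (2) is bounded for all these $p$ when $m$ is a positive integer, so the discontinuity in $m$ noticed in that remark is genuine.

Several ideas are borrowed. Describing $L^p$ estimates through local solutions, and obtaining open ranges from Gehring's lemma, is in the spirit of \cite{Sh,BF,CJKS}. Our necessity proof rests on a Runge approximation by fractional powers of $L$, inspired by \cite{GSU} and by the heat semigroup argument of Ghosh and Uhlmann \cite{GU}. We need it uniformly over complex measurable coefficients, and give a constructive proof. The passage from summability to decay follows the Datko--Pazy theorem \cite{Pa}. The examples combine Frehse's singular solution \cite{Fr}, used in \cite{HMMc} to bound $p_+(L)$ from above, with the coated spheres of \cite{HS} and with analytic families of coefficients as in \cite{BE}.

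\section{Growth of local solutions}

Implicit constants may depend on $L$ and on the exponents, but not on cubes, generations or solutions. They are unchanged by translations and dilations of $A$, so any given cube may be taken to be the unit cube centered at $0$.

We use the following facts from \cite{A}. The operator $L$ has a bounded holomorphic calculus and quadratic estimates on $L^2$, on a sector $\Sigma$ of half-angle less than $\pi/2$. For each integer $i\ge0$, the families $(tL)^ie^{-tL}$, $\sqrt t\,\nabla(tL)^ie^{-tL}$ and $\sqrt t\,(tL)^ie^{-tL}\dv$ map $L^2(E)$ to $L^2(F)$ with norm at most $Ce^{-cd(E,F)^2/t}$. These are the \emph{Gaffney estimates}. If $p_-(L)<p\le q<p_+(L)$, then $\|e^{-t^2L}\|_{p\to q}\lesssim t^{n/q-n/p}$, and the same holds for $t\nabla e^{-t^2L}$ if $q<q_+(L)$. Finally, $q_+(L)>2$, $p_+(L)\ge q_+(L)^*$ and $p_+(L^*)=p_-(L)'$. In particular $p_-(L)=1$ if $n\le2$, and $p_-(L)<2n/(n+2)$ if $n\ge3$.

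\subsection{The function $\kappa$}

The quantity $[F]_{p,j,Q}$ increases with $j$, from $\av F_Q$ to $(\fint_Q|F|^p)^{1/p}$. It changes by a bounded factor if the grid is replaced by one of comparable mesh. Splitting $Q$ into boundedly many subcubes, we may therefore replace $3Q$ by $aQ$, for any fixed $a>1$, in the local estimates below.

\begin{lemma}\label{kappa}
The limit $\kappa(p)$ exists, and $M_p(j)\ge c\,2^{j\kappa(p)}$. The function $\kappa$ is convex in $1/p$, $\kappa(2)=0$, and
\[
0\le\kappa(q)-\kappa(p)\le n(1/p-1/q),\qquad 2\le p\le q\le\infty .
\]
\end{lemma}

\begin{proof}
Small cubes around a Lebesgue point where $\nabla u\ne0$ show that $M_p(j)\ge M_p(0)\ge1$. Let $u$ be a solution in $3Q$ and $i\ge1$. Applying the definition of $M_p(j)$ to each $P\in\calD_i(Q)$, for which $3P\subset2Q$, gives
\begin{equation}\label{twostep}
[\nabla u]_{p,i+j,Q}\lesssim M_p(j)\,[\nabla u]_{p,i,2Q}.
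\end{equation}
Also $[\nabla u]_{p,i,2Q}\lesssim M_p(i)\av{\nabla u}_{3Q}$. Hence $M_p(i+j)\le C_0M_p(i)M_p(j)$ with $C_0=C_0(n)$, and Fekete's lemma gives the first two claims. The others follow from H\"older's inequality, from $M_2(j)\le3^{n/2}$, and from $[F]_{p,j,Q}\le[F]_{q,j,Q}\le2^{jn(1/p-1/q)}[F]_{p,j,Q}$.
\end{proof}

Thus $\kappa$ is continuous, and strictly increasing where it is positive. For finite $p\ge2$, the conditions $p<r_s(L)$ and $\kappa(p)<1+s$ are equivalent.

\subsection{Inhomogeneous equations}

Let $\ell$ be the side length of $Q$. Caccioppoli's inequality on each $P\in\calD_j(Q)$ gives
\begin{equation}\label{cacc}
2^{-j}\ell\,[\nabla v]_{p,j,Q}\lesssim[v]_{p,j,3Q}+4^{-j}\ell^2[Lv]_{p,j,3Q}.
\end{equation}
Telescoping the mean values of $v$ along dyadic cubes and using Poincar\'e's inequality gives
\begin{equation}\label{poinc}
[v]_{p,j,Q}\lesssim\av v_Q+\ell\sum_{i=0}^j2^{-i}[\nabla v]_{p,i,Q}.
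\end{equation}

\begin{lemma}\label{dini}
If $v\in H^1(3Q)$ and $Lv\in L^2(3Q)$, then
\[
[\nabla v]_{p,j,Q}\lesssim M_p(j)\av{\nabla v}_{3Q}+\ell\sum_{i=0}^j2^{-i}M_p(j-i)\,[Lv]_{p,i,3Q}.
\]
\end{lemma}

\begin{proof}
For $P\in\calD_i(Q)$ let $h_P$ be the solution in $3P$ with $v-h_P\in H^1_0(3P)$. The energy estimate gives $\av{\nabla(v-h_P)}_{3P}\lesssim2^{-i}\ell\av{Lv}_{3P}$. Put $d_Q=h_Q$, and $d_P=h_P-h_{\widehat P}$ if $P$ has parent $\widehat P$. Then $d_P$ is a solution in $3P$, and
\[
\av{\nabla d_Q}_{3Q}\lesssim\av{\nabla v}_{3Q},\qquad\av{\nabla d_P}_{3P}\lesssim2^{-i}\ell\av{Lv}_{3\widehat P}.
\]
On $P\in\calD_j(Q)$ we have $v=(v-h_P)+\sum_{P'\supset P}d_{P'}$. Apply Minkowski's inequality over the generations, and use $[\nabla d_{P'}]_{p,j-i,P'}\le M_p(j-i)\av{\nabla d_{P'}}_{3P'}$ for $P'\in\calD_i(Q)$.
\end{proof}

\begin{lemma}\label{reg}
Let $\gamma\ge0$ and $\gamma>\kappa(p)-1$. If $v,Lv,\dots,L^nv\in H^1(3Q)$, then
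\[
[v]_{p,j,Q}\lesssim2^{j\gamma}\sum_{i=0}^n\ell^{2i}\av{L^iv}_{3Q}.
\]
\end{lemma}

\begin{proof}
Normalize $\ell$ and the last sum to be $1$, and fix $\kappa(p)<\kappa'<1+\gamma$. Suppose that $[L^{i+1}v]_{p,j,Q'}\lesssim2^{j\sigma}$ for all $j$, on some concentric cube $Q'$ between $Q$ and $3Q$. On a smaller such cube $Q''$, Lemma \ref{dini} and Caccioppoli's inequality give $[\nabla L^iv]_{p,j,Q''}\lesssim(j+1)2^{j\max(\kappa',\sigma-1)}$. Then \eqref{poinc} gives $[L^iv]_{p,j,Q''}\lesssim2^{j\max(\gamma,\sigma-1)}$. The exponent $\sigma=n/2$ is trivially admissible for $L^nv$, and $n$ steps finish the proof.
\end{proof}

Combining this lemma with the Gaffney estimates, we get for the same $\gamma$
\begin{equation}\label{semi}
[e^{-\ell^2L}h]_{p,j,3Q}\lesssim2^{j\gamma}\sum_{Q'}e^{-cd(Q,Q')^2/\ell^2}\av h_{Q'},
\end{equation}
where $Q'$ runs over the tiling of $\RR^n$ by translates of $Q$.

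\subsection{Comparison with $p_+(L)$ and $q_+(L)$}

Let $u$ be a solution in $3Q$, where $Q$ is the unit cube. Take a smooth $\eta$ supported in $2.9Q$ and equal to $1$ on $2.8Q$, and set
\[
\Phi=L(\eta u)=-\dv(uA\nabla\eta)-A\nabla u\cdot\nabla\eta .
\]
Both $uA\nabla\eta$ and $A\nabla u\cdot\nabla\eta$ vanish on $2.8Q$ and have $L^2$ norm $\lesssim\av u_{3Q}$. For every $s_0>0$,
\begin{equation}\label{rep}
\eta u=e^{-s_0L}(\eta u)+\int_0^{s_0}e^{-sL}\Phi\,ds .
\end{equation}

\begin{proposition}\label{crit}
Let $2<p<\infty$, and let $D_t=I$ (resp.\ $D_t=t\nabla$). The following are equivalent.
\begin{enumerate}
\item[(a)] $p<p_+(L)$ (resp.\ $p<q_+(L)$).
\item[(b)] $\|D_te^{-t^2L}\|_{2\to p}\lesssim t^{n/p-n/2}$ for all $t>0$.
\item[(c)] $\kappa(p)<1$ (resp.\ $\sup_jM_p(j)<\infty$).
\end{enumerate}
\end{proposition}

\begin{proof}
We recalled above that (a) implies (b). Assume (b) and write $D=D_1$. We claim that if $h$ vanishes on $2Q$, then
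\begin{equation}\label{noloss}
\|De^{-sL}h\|_{L^p(Q)}\lesssim e^{-c/s}\|h\|_2,\qquad0<s\le1 .
\end{equation}
Let $Q_j=(\frac32+2^{-1-j/4})Q$, $s_j=2^{-j}s$ and $h_0=h$. Inductively, split $e^{-s_jL}h_{j-1}=g_j+h_j$, where $g_j$ is the restriction to $Q_j$. Then $h_j$ vanishes on $Q_j$ and $\|h_j\|_2\le\|h\|_2$. The Gaffney estimates give $\|g_j\|_2\lesssim e^{-c2^{j/2}/s}\|h\|_2$. Now
\[
e^{-sL}h=\sum_{j=1}^Je^{-s_jL}g_j+e^{-s_JL}h_J,
\]
and the last term tends to $0$ in $H^1(Q)$. Applying (b) to the other terms proves \eqref{noloss}.

For $s\le1$, the function $e^{-sL/2}\Phi$ has norm $\lesssim s^{-1/2}\av u_{3Q}$ in $L^2(\RR^n)$ and $\lesssim e^{-c/s}\av u_{3Q}$ in $L^2(2Q)$. Apply (b) to its part on $2Q$ and \eqref{noloss} to the rest. This gives $\|De^{-sL}\Phi\|_{L^p(Q)}\lesssim\av u_{3Q}$. We insert this in \eqref{rep} with $s_0=1$, after subtracting the mean of $u$ if $D=\nabla$. After rescaling we obtain, for all cubes,
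\begin{equation}\label{RH}
\Big(\fint_Q|Du|^p\Big)^{1/p}\lesssim\av{Du}_{3Q}.
\end{equation}
If $D=\nabla$, this is (c). In both cases, Gehring's lemma \cite[Chapter V]{Gi} improves \eqref{RH} to some exponent $q>p$. If $D=I$, then \eqref{cacc} and Poincar\'e's inequality give $\kappa(q)\le1$, so that $\kappa(p)<1$.

Finally assume (c). If $D=I$, choose $q>p$ with $\kappa(q)<1$. Letting $j\to\infty$ in \eqref{semi}, with exponent $q$ and $\gamma=0$, shows that $e^{-tL}$ is uniformly bounded on $L^q$. If $D=\nabla$, Gehring's lemma gives $q>p$ with $M_q$ bounded, so $\kappa(q)=0$. For $v=e^{-\ell^2L}h$, Lemma \ref{reg} with $\gamma=0$ applies to $Lv$. Lemma \ref{dini} then gives \eqref{semi} for $\ell\nabla v$, with exponent $q$ and $\gamma=0$. So $\sqrt t\,\nabla e^{-tL}$ is uniformly bounded on $L^q$.
\end{proof}

\section{Square functions for functions of $L$}

In this section $\psi$ is bounded and holomorphic on $\Sigma$, and is $O(|z|^{-b})$ at infinity for some $b>0$. Given a non-integer $\alpha>0$, we say that $\psi$ has \emph{order} $\alpha$ if
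\[
\psi(z)=\Pi(z)+c\,z^\alpha+O(|z|^{\alpha+\delta})\qquad(z\to0),
\]
where $c\ne0$, $\delta>0$, and $\Pi$ is a polynomial with $\Pi(0)=0$.

\begin{theorem}\label{general}
Let $\psi$ have order $\alpha$ and let $2\le p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\kappa(p)<1+2\alpha$.
\item[(b)] $f\mapsto S(\psi(t^2L)f)$ is bounded on $L^p$.
\item[(c)] $f\mapsto N(\psi(t^2L)f)$ is bounded on $L^p$.
\end{enumerate}
For any $\alpha>0$, (a) implies (b) as soon as $\psi(z)=\Pi(z)+O(|z|^\alpha)$ with $\Pi(0)=0$.
\end{theorem}

Since $N\le S$, (b) implies (c). Below, $\calM$ is the Hardy--Littlewood maximal operator and $\calM_ag=(\calM|g|^a)^{1/a}$.

\subsection{Proof of Theorem \ref{general}: (a) implies (b)}

By \cite[Lemma 3.3 and Remark 3.6]{AHM}, for all $2\le p<\infty$ we have
\begin{equation}\label{known}
\|S(\theta(t^2L)f)\|_p\lesssim\|f\|_p
\end{equation}
in two cases: if $\theta(z)=z^ie^{-z}$ with $i\ge1$ an integer, and if $\theta$ is holomorphic with $|\theta(z)|\le\min(|z|^n,|z|^{-b})$ on $\Sigma$. In the second case the constant is independent of $\theta$, by the uniform boundedness principle.

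Subtracting a combination of the $z^ie^{-z}$, we may assume that $|\psi(z)|\lesssim|z|^\alpha$. Let $\varphi(z)=c_nz^ne^{-z}$, normalized by $\int_0^\infty e^{-K^2}\varphi(K^2)\,dK/K=1$. Then
\[
\psi(z)=\theta_0(z)+\int_1^\infty K^{-2\alpha}e^{-K^2z}\,\theta_K(K^2z)\,\frac{dK}K,
\]
where
\[
\theta_0(z)=\psi(z)\int_0^1e^{-K^2z}\varphi(K^2z)\,\frac{dK}{K},\qquad\theta_K(z)=K^{2\alpha}\psi(z/K^2)\varphi(z).
\]
The functions $\theta_0$ and $\theta_K$ satisfy \eqref{known} uniformly in $K\ge1$. It therefore suffices to find $\gamma<2\alpha$ such that
\begin{equation}\label{shift}
\|SF\|_p\lesssim K^\gamma\|SH\|_p\quad\text{whenever}\quad F(\cdot,t)=e^{-K^2t^2L}H(\cdot,Kt),\ K\ge1 .
\end{equation}

Choose $q>p$ and $0\le\gamma<2\alpha$ with $\kappa(q)<1+\gamma$, and put $a=(q/2)'$. Let $g\ge0$ have norm $1$ in $L^{(p/2)'}$. Fix $t$, and tile $\RR^n$ by cubes of side $\ell=Kt$. On such a cube $Q$, H\"older's inequality and \eqref{semi} with $2^j\approx K$ give
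\begin{align*}
\int_Q\av{F(\cdot,t)}^2_{B(x,t)}\,g(x)\,dx
&\lesssim|Q|\,[F(\cdot,t)]^2_{q,j,3Q}\Big(\fint_Qg^a\Big)^{1/a}\\
&\lesssim K^{2\gamma}\sum_{Q'}e^{-cd(Q,Q')^2/\ell^2}\,|Q'|\,\av{H(\cdot,\ell)}_{Q'}^2\,\inf_{Q'}\calM_ag .
\end{align*}
The sum of this over $Q$ is at most $CK^{2\gamma}\int\av{H(\cdot,\ell)}^2_{B(x,\ell)}\calM_ag(x)\,dx$. Integrating against $dt/t=d\ell/\ell$, we find
\[
\int(SF)^2g\lesssim K^{2\gamma}\int(SH)^2\calM_ag .
\]
Since $a<(p/2)'$, the operator $\calM_a$ is bounded on $L^{(p/2)'}$, and \eqref{shift} follows. \qed

\subsection{Proof of Theorem \ref{general}: (c) implies (a)}

Let $\beta=1+2\alpha$, and suppose that (c) holds while $\kappa(p)\ge\beta$. By interpolation with $L^2$ and continuity of $\kappa$, we may assume that $\kappa(p)=\beta$. Then
\begin{equation}\label{dim}
1+2\alpha\le n/2-n/p,
\end{equation}
so $p>2$ and $n\ge3$.

\subsubsection{Reduction to a model}
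Let $\psi_*(z)=\int_1^\infty e^{-sz}s^{-1-\alpha}\,ds$. As $\alpha$ is not an integer,
\[
\psi_*(z)=\Gamma(-\alpha)z^\alpha-\sum_{i\ge0}\frac{(-z)^i}{i!\,(i-\alpha)}.
\]
Hence $\psi=c_1\psi_*+\Pi_0(z)e^{-z}+\psi_1$, where $c_1\neq0$, $\Pi_0$ is a polynomial, and $\psi_1(z)=O(|z|^{\alpha+\delta})$ at $0$. The previous subsection applies to $\psi_1$, because $\kappa(p)<1+2(\alpha+\delta)$. The Gaffney estimates give $N(\Pi_0(t^2L)e^{-t^2L}f)\lesssim\calM_2f$. We conclude that
\begin{equation}\label{model}
\|N(\psi_*(t^2L)f)\|_p\lesssim\|f\|_p .
\end{equation}

\subsubsection{Data vanishing on a cube}
Let $Q$ be the unit cube and $U=2.5Q$. For $f\in L^2$ vanishing on $2.6Q$, define on $U$
\[
Tf=\int_0^\infty e^{-sL}f\,\frac{ds}{s^{1+\alpha}}.
\]
By the Gaffney estimates the integral converges in $H^1(U)$, and so do those obtained by applying powers of $L$. We claim that
\begin{equation}\label{summ}
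\Big(\sum_{j\ge0}\big(2^{-2\alpha j}[Tf]_{p,j,U}\big)^p\Big)^{1/p}\lesssim\|f\|_2+\|f\|_p .
\end{equation}
Indeed, $\psi_*(t^2L)f=t^{2\alpha}\int_{t^2}^\infty e^{-sL}f\,s^{-1-\alpha}ds$. For $t\le2$, this differs from $t^{2\alpha}Tf$ by $O(e^{-c/t^2})\|f\|_2$ in $L^2(U)$. Thus the measure $d\mu=1_U|Tf|^2dx$, whose mass is $\lesssim\|f\|_2^2$, satisfies
\[
\sup_{t>0}t^{4\alpha-n}\mu(B(x,t))\lesssim N(\psi_*(t^2L)f)(x)^2+(1+|x|)^{4\alpha-n}\|f\|_2^2 .
\]
By \eqref{dim} and \eqref{model}, the right side has $L^{p/2}$ norm $\lesssim(\|f\|_2+\|f\|_p)^2$. The Muckenhoupt--Wheeden inequality \cite{MW} states that, for $0<4\alpha<n$, the Riesz potential $|x|^{4\alpha-n}*\mu$ is controlled in $L^{p/2}$ by the fractional maximal function on the left. At $x\in U$ this potential dominates $\sum_j2^{-4\alpha j}\av{Tf}^2_{P_j(x)}$, where $x\in P_j(x)\in\calD_j(U)$. As $p/2\ge1$, \eqref{summ} follows.

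The next lemma, proved in Section \ref{sec:runge}, says that the functions $Tf$ approximate every solution. Set $\|v\|_*=\sum_{i=0}^{n+1}\|L^iv\|_{L^2(U)}$.

\begin{lemma}\label{runge}
Let $n\ge3$ and $\ep>0$. If $u$ is a solution in $3Q$ with $\av u_{3Q}\le1$, there is $f$ vanishing on $2.6Q$ such that
\[
\|u-Tf\|_*\le\ep,\qquad\|f\|_2+\|f\|_p\le C_\ep .
\]
The constant $C_\ep$ depends only on $\ep,\alpha,p,n,\lambda,\Lambda$.
\end{lemma}

\subsubsection{Absorption}
Put $\Theta_j=\max_{i\le j}2^{-i\beta}M_p(i)\ge1$. Let $u$ be a solution in $3Q$ with mean zero and $\av{\nabla u}_{3Q}=1$. Take $f$ from Lemma \ref{runge} (applied to a fixed multiple of $u$), and let $v=u-Tf$ and $U'=2.25Q$. Lemma \ref{reg}, applied to $Lv$ with $\gamma=\beta$, gives $[Lv]_{p,i,U'}\lesssim\ep2^{i\beta}$. By Lemma \ref{dini},
\[
[\nabla v]_{p,j,2Q}\lesssim\ep M_p(j)+\ep\sum_{i=0}^j2^{-i}M_p(j-i)2^{i\beta}\lesssim\ep\,\Theta_j2^{j\beta}.
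\]
Since $LTf=-Lv$, inequality \eqref{cacc} gives
\[
2^{-j\beta}[\nabla Tf]_{p,j,2Q}\lesssim2^{-2\alpha j}[Tf]_{p,j,U}+\ep .
\]
Together with \eqref{summ}, these estimates show that
\begin{equation}\label{absorb}
2^{-j\beta}[\nabla u]_{p,j,2Q}\le b_j+C\ep\,\Theta_j,\qquad\|(b_j)\|_{\ell^p}\le C'_\ep .
\end{equation}
The sequence $(b_j)$ depends on $u$, but $C$ and $C'_\ep$ do not, and $C$ is independent of $\ep$. By rescaling, \eqref{absorb} holds for all cubes.

We use \eqref{absorb} twice. First, taking the supremum over $u$ and $Q$ gives $\Theta_j\le CC'_\ep+C\ep\Theta_j$. One small choice of $\ep$ shows that $\Theta=\sup_j\Theta_j$ is finite.

Next, let $\ep>0$ be arbitrary and $J>(C'_\ep/\ep)^p$. For each $u$ there is $1\le i\le J$ with $b_i\le\ep$. By \eqref{twostep},
\[
2^{-J\beta}[\nabla u]_{p,J,Q}\lesssim\Theta\,2^{-i\beta}[\nabla u]_{p,i,2Q}\lesssim\ep\,\Theta^2 .
\]
Hence $2^{-J\beta}M_p(J)\lesssim\ep\Theta^2$. For small $\ep$ this contradicts the bound $M_p(J)\ge c2^{J\beta}$ of Lemma \ref{kappa}. \qed

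\subsection{Proof of Proposition \ref{more}}

Part (2) is Theorem \ref{general} for $z^me^{-z}$. For (3), apply the theorem to $e^{-\sqrt z}-e^{-z}$, which has order $1/2$, and use $N(e^{-t^2L}f)\lesssim\calM_2f$.

In (1), the $t$-derivative corresponds to
\[
\psi(z)=(2m-\sqrt z)z^me^{-\sqrt z}=2m\,z^m-(2m+1)z^{m+1/2}+O(|z|^{m+1}),
\]
which has order $s/2$. So this part is bounded exactly when $p<r_s(L)$. For the spatial gradient, let $\theta(z)=z^me^{-\sqrt z}$ if $m>0$, and $\theta(z)=e^{-\sqrt z}-e^{-z}$ if $m=0$. In the latter case the subtracted term contributes $\calG_hf$, which is bounded. By Caccioppoli's inequality and a change of aperture \cite{CMS},
\[
\|S(t\nabla_y\theta(t^2L)f)\|_p\lesssim\|S(\theta(t^2L)f)\|_p+\|S(t^2L\,\theta(t^2L)f)\|_p .
\]
When $p<r_s(L)$, the last assertion of Theorem \ref{general}, with $\alpha=s/2$, bounds both terms. \qed

\subsection{Proof of Theorem \ref{main}}

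Proposition \ref{old} and Proposition \ref{more}(1) give all the positive statements, and the failure of $\calG_P$ for $p\ge r_1(L)$. For $p<2$ one has $\|VF\|_p\lesssim\|SF\|_p$ \cite[Proposition 2.1]{AHM}. By interpolation with $L^2$, it remains to show that $G\in\{G_h,G_P\}$ is not bounded on $L^p$ when $p=q_+(L)<\infty$ or $p=p_-(L)>1$.

Suppose that it is. According as $G=G_h$ or $G=G_P$, let
\[
\varphi(z)=\frac1{1+z}=\int_0^\infty e^{-s}e^{-sz}\,ds\quad\text{or}\quad\varphi(z)=\frac1{(1+\sqrt z)^2}=\int_0^\infty se^{-s}e^{-s\sqrt z}\,ds .
\]
The Cauchy--Schwarz inequality gives $|t\nabla\varphi(t^2L)f|\lesssim Gf$ pointwise, so $t\nabla\varphi(t^2L)$ is uniformly bounded on $L^p$. Write $e^{-2z}=\varphi(z)e^{-z}\theta(z)$, where $\theta$ is bounded on $\Sigma$.

If $p=q_+(L)$, then $p<p_+(L)$, and
\[
\|t\nabla e^{-2t^2L}\|_{2\to p}\le\|t\nabla\varphi(t^2L)\|_{p\to p}\|e^{-t^2L}\|_{2\to p}\|\theta(t^2L)\|_{2\to2}\lesssim t^{n/p-n/2}.
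\]
Proposition \ref{crit} gives $p<q_+(L)$, a contradiction.

If $p=p_-(L)$, then $p<p^*<2$. Using Sobolev's inequality for the last factor,
\[
\|e^{-2t^2L}\|_{p\to2}\le\|\theta(t^2L)\|_{2\to2}\|e^{-t^2L}\|_{p^*\to2}\|\varphi(t^2L)\|_{p\to p^*}\lesssim t^{n/2-n/p}.
\]
By duality and Proposition \ref{crit}, $p'<p_+(L^*)=p'$, again a contradiction. \qed

\section{Operators with prescribed exponents}

We first check that \eqref{region} is necessary. If $p_+=p_+(L)<\infty$, Proposition \ref{crit} and continuity give $\kappa(p_+)=1$ and $\kappa(q_+(L))=0$. Put $k_1=(1/q_+(L)-1/p_+)^{-1}$. By Lemma \ref{kappa},
\[
1+k_1\Big(\frac1{p_+}-\frac1q\Big)\le\kappa(q)\le1+n\Big(\frac1{p_+}-\frac1q\Big),\qquad q\ge p_+ .
\]
Hence $1/r_s(L)=(1/p_+-s/k)_+$ for some $k\in[k_1,n]$. Since $q_+(L)>2$, we have $k_1>2p_+/(p_+-2)$.

The rest of this section constructs the examples. Here $n\ge3$, and $\kappa_A$ denotes the function $\kappa$ of $-\dv A\nabla$. Note that $\kappa_I=0$.

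\subsection{Three general lemmas}

Put $A^z=I+z(A-I)$. These matrices are uniformly elliptic for $z$ in a connected complex neighborhood $\calO$ of $[0,1]$. Both $\calO$ and the ellipticity constants depend only on those of $A$.

\begin{lemma}\label{ivp}
Let $2\le p\le\infty$ and $0<c\le\kappa_A(p)$. Then $\kappa_{A^z}(p)=c$ for some $z\in\calO$.
\end{lemma}

\begin{proof}
For $g\in H^1(3Q)$, let $u_{z,g}\in g+H^1_0(3Q)$ be the solution for $A^z$. It depends holomorphically on $z$, and $\av{\nabla u_{z,g}}_{3Q}\lesssim\av{\nabla g}_{3Q}$. Let $\widetilde M_z(j)$ be the supremum of $[\nabla u_{z,g}]_{p,j,Q}$ over all $Q$ and all $g$ with $\av{\nabla g}_{3Q}\le1$. It is comparable to the constant $M_p(j)$ of $A^z$, uniformly in $z$ and $j$.

By Cauchy's estimates $\widetilde M_z(j)$ is continuous in $z$, so its logarithm, a supremum of subharmonic functions, is subharmonic. For a suitable $C$ we have $C\widetilde M_z(2j)\le(C\widetilde M_z(j))^2$. Thus $2^{-l}\log_2(C\widetilde M_z(2^l))$ decreases to $\sigma(z)=\kappa_{A^z}(p)$, which is therefore subharmonic.

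The set $\Omega=\{\sigma<c\}$ is open, and contains $0$ but not $1$. Choose a disc in $\Omega$ with a boundary point $z_0\in\calO\setminus\Omega$. The disc has density $1/2$ at $z_0$. The sub-mean value inequality and upper semicontinuity give $\sigma(z_0)\le\frac12c+\frac12\sigma(z_0)$. Hence $\sigma(z_0)=c$.
\end{proof}

The next lemma is a standard perturbation estimate; compare \cite{CP}.

\begin{lemma}\label{osc}
Given $\ep>0$, there are $\delta,C>0$, depending only on $\ep,n,\lambda,\Lambda$, with the following property. Suppose that the mean oscillation of $A$ on $B(x,r')$ is at most $\delta$ for all $r'\in[r,R]$. Then solutions in $B(x,R)$ satisfy $\av{\nabla u}_{B(x,r)}\le C(R/r)^\ep\av{\nabla u}_{B(x,R)}$.
\end{lemma}

\begin{proof}
Let $B=B(x,r')$. On $\frac12B$, compare $u$ with the solution $h$ that has the same boundary values and the constant matrix $\fint_BA$. Meyers' higher integrability of $\nabla u$ gives $\av{\nabla(u-h)}_{\frac12B}\lesssim\delta^a\av{\nabla u}_B$ for some $a>0$. The interior gradient bound for $h$ then yields
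\[
\av{\nabla u}_{\vartheta B}\le C_1(1+\vartheta^{-n/2}\delta^a)\av{\nabla u}_B,\qquad0<\vartheta<1/4 .
\]
Choose $\vartheta$ with $2C_1\le\vartheta^{-\ep}$, then $\delta$ with $\delta^a\le\vartheta^{n/2}$, and iterate.
\end{proof}

\begin{lemma}\label{glue}
Let $A_1,A_2$ equal $I$ outside the unit ball, and let $A=A_1+A_2(\cdot-10e_1)-I$. Then $\kappa_A=\max(\kappa_{A_1},\kappa_{A_2})$.
\end{lemma}

\begin{proof}
Let $M^0_p$ be defined as $M_p$, but using only cubes of diameter at most $1$. If the matrix equals $I$ outside a bounded set, its mean oscillation on large balls tends to $0$. Lemma \ref{osc} then gives $M_p(j)\le C_\ep\max_{i\le j}2^{i\ep}M_p^0(j-i)$ for every $\ep>0$. So $\kappa(p)=\limsup_j j^{-1}\log_2M^0_p(j)$. For a cube $Q$ of diameter at most $1$, $3Q$ meets at most one of the two balls, and the lemma follows.
\end{proof}

\subsection{A coated sphere}

\begin{lemma}\label{shell}
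Let $0<b<n/2$. For every large $\tau\le\infty$ there are a matrix $A_\tau$ and a solution $u_\tau\in H^1_{\rm loc}(\RR^n)$ with the following properties. All constants, including those of ellipticity, are independent of $\tau$.
\begin{enumerate}
\item $A_\tau=I$ and $u_\tau=x_1$ for $|x|\ge1$.
\item $|\nabla A_\tau|\lesssim|x|^{-1}$ and $|\nabla u_\tau|\lesssim|x|^{-b}$ for $|x|\le1$.
\item If $\tau<\infty$, then $A_\tau=I$ and $u_\tau=\mu x_1$ for $|x|\le e^{-\tau}$, where $|\mu|\approx e^{b\tau}$.
\item $\av{\nabla u_\infty}_{B(0,r)}\gtrsim r^{-b}$ for $r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\ge2\tau_0$. Take a smooth $\chi\colon\RR\to[0,1]$ that vanishes outside $(-\tau,0)$, equals $1$ on $(-\tau+\tau_0,-\tau_0)$, and satisfies $|\chi'|+|\chi''|\le C/\tau_0$. With $\mathrm i=\sqrt{-1}$, put
\[
\nu=1+(\mathrm i-b)\chi,\qquad w=\frac{\nu(\nu+n-2)}{n-1},\qquad a_1=w^{-1/2},\qquad a_2=w^{1/2}+\frac{(a_1\nu)'}{n-1}.
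\]
We have $w=1$ where $\chi=0$, and $\operatorname{Im}w=\chi(n-2b\chi)/(n-1)>0$ elsewhere. So $w$ stays in a fixed compact subset of $\mathbb C\setminus(-\infty,0]$. For $\tau_0$ large, $\operatorname{Re}a_1$ and $\operatorname{Re}a_2$ are therefore bounded below by a positive constant. Evaluating $a_1,a_2$ at $\log|x|$, set
\[
A_\tau=a_1\frac{x\otimes x}{|x|^2}+a_2\Big(I-\frac{x\otimes x}{|x|^2}\Big),\qquad u_\tau=\frac{x_1}{|x|}\exp\int_0^{\log|x|}\nu .
\]
In polar coordinates the equation reads $(a_1\nu)'+a_1\nu(\nu+n-2)=(n-1)a_2$, which holds by construction. Properties (1)--(4) follow from the formulas. When $\tau=\infty$, the equation holds across the origin because $b<n/2$ and points have zero capacity.
\end{proof}

\subsection{Point singularities}

\begin{lemma}\label{point}
For $0<b_0<n/2$ there is $A$, equal to $I$ outside the unit ball, with $\kappa_A(p)=(b_0-n/p)_+$ for all $p$.
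\end{lemma}

\begin{proof}
Take $b=b_0$ and $\tau=\infty$ in Lemma \ref{shell}. Then $\kappa_{A_\infty}(\infty)\ge b_0$. Lemma \ref{ivp} gives $A=(A_\infty)^z$ with $\kappa_A(\infty)=b_0$, and Lemma \ref{kappa} gives $\kappa_A(p)\ge(b_0-n/p)_+$.

For the converse, let $\sigma>b_0$, and let $u$ be a solution in $3Q$ with $\av{\nabla u}_{3Q}=1$. Write $\ell$ for the side length of $Q$. For $P\in\calD_j(Q)$ put $d=2^{-j}\ell+d(0,P)$. Then
\[
\av{\nabla u}_P\lesssim(1+\ell/d)^\sigma .
\]
If $d\lesssim2^{-j}\ell$, this follows from $\kappa_A(\infty)<\sigma$. Otherwise, since $|\nabla A|\lesssim|x|^{-1}$, Schauder estimates bound $|\nabla u|$ on $P$ by its $L^2$ average on a ball of radius $c\min(d,\ell)$, to which $\kappa_A(\infty)<\sigma$ again applies. Summing over $P$ gives $[\nabla u]_{p,j,Q}\lesssim(j+1)2^{j(\sigma-n/p)_+}$.
\end{proof}

\subsection{Cantor singularities}

\begin{lemma}\label{cantor}
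Let $0<k<n$ and $\ep>0$. There is $A$, equal to $I$ outside the unit ball, such that for all $2\le p\le\infty$ and $z\in\calO$,
\[
\kappa_A(p)\ge k(1/2-1/p)-\ep,\qquad\kappa_{A^z}(p)\le(k+\ep)(1/2-1/p).
\]
\end{lemma}

\begin{proof}
We choose, in this order, $b$ close to $n/2$, a small $\phi>0$, and a large $\tau<\infty$. The ellipticity constants and $\calO$ will depend only on $b$ and $n$. Put $\rho=e^{-n\tau/k}$, which is much smaller than $\phi e^{-\tau}$.

The unit ball has generation $0$. Its children are the balls of radius $\rho$ centered at the points of $\phi^{-1}\rho\,\mathbb Z^n\cap B(0,e^{-\tau}/2)$. Their number $J$ satisfies $J\rho^n\approx\phi^ne^{-n\tau}$. Repeating this pattern in each child gives $J^l$ balls of generation $l$, with radius $\rho^l$ and with $\phi^{-1}\rho^l$-separated centers.

Start from $A^{(0)}=A_\tau$ and $u^{(0)}=u_\tau$. Near each ball $B(y,\rho^l)$ of generation $l\ge1$ we have, inductively, $A^{(l-1)}=I$ and $u^{(l-1)}=\mu^lx_1+\text{const}$. On this ball set
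\[
A^{(l)}(x)=A_\tau\Big(\frac{x-y}{\rho^l}\Big),\qquad u^{(l)}(x)=u^{(l-1)}(x)+\mu^l\rho^l\,(u_\tau-x_1)\Big(\frac{x-y}{\rho^l}\Big),
\]
and change nothing outside these balls. Then $u^{(l)}$ is a solution for $A^{(l)}$, and
\[
\|\nabla(u^{(l)}-u^{(l-1)})\|_2^2\lesssim(|\mu|^2J\rho^n)^l\le(Ce^{(2b-n)\tau})^l .
\]
For large $\tau$, $u^{(l)}$ converges in $H^1_{\rm loc}$ to some $u$. Also $A^{(l)}$ converges boundedly almost everywhere to some $A$. Hence $u$ is a solution for $A$.

For each ball $B$ of generation $l$ we have $|\nabla u|=|\mu|^l$ on $2B\setminus B$. With $Q=[-2,2]^n$ and $2^{-j}$ a small fixed multiple of $\rho^l$, this gives $[\nabla u]_{p,j,Q}\gtrsim|\mu|^l(J\rho^n)^{l/p}$. Therefore
\[
\kappa_A(p)\ge\frac{\log|\mu|+p^{-1}\log(J\rho^n)}{\log(1/\rho)}=\frac kn\Big(b-\frac np\Big)+O(1/\tau),
\]
where the error term depends on $b$ and $\phi$. This is the first inequality.

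For the second, consider a ball of radius $r\in[\phi^{-1}\rho^{l+1},\phi e^{-\tau}\rho^l]$. The matrix $A^{(l)}$ has Lipschitz constant $\lesssim e^\tau\rho^{-l}$. It differs from $A$ only on the balls of generation $l+1$, which fill a proportion $\lesssim\phi^n$ of our ball. So the mean oscillation of $A^z$ on it is $\lesssim\phi$. The same is true if $r\ge\phi^{-1}$. If $\phi$ is small, Lemma \ref{osc} applies, with exponent $\ep/4$, in all these ranges of radii.

The remaining radii form the intervals $[\phi e^{-\tau}\rho^l,\phi^{-1}\rho^l]$, $l\ge0$. Across each of them the $L^2$ average of any function grows by at most $(\phi^{-2}e^\tau)^{n/2}$. At most $2+\log(R/r)/\log(1/\rho)$ of these intervals meet $[r,R]$. Multiplying the estimates, we get
\[
\kappa_{A^z}(\infty)\le\frac\ep4+\frac{n\tau/2+O(1)}{n\tau/k}\le\frac{k+\ep}2
\]
for large $\tau$. Convexity and $\kappa_{A^z}(2)=0$ finish the proof.
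\end{proof}

\subsection{Proof of Theorem \ref{values}}

It remains to prove sufficiency. Let $p,r$ satisfy \eqref{region} with $k=k_0$, and put $k_*=2p/(p-2)<k_0$. Then
\[
k_*(1/2-1/p)=1,\qquad k_*(1/2-1/r)\le1+sk_*/k_0<1+s .
\]
Apply Lemma \ref{cantor} with $k$ slightly larger than $k_*$ and $\ep$ small, and then Lemma \ref{ivp}. We obtain a matrix $A_1$, equal to $I$ outside the unit ball, with
\[
\kappa_{A_1}(p)=1,\qquad\kappa_{A_1}(r)<1+s .
\]
If $r=\infty$, this matrix has the required exponents.

If $r<\infty$, let $b_0=1+s+n/r$. As $k_0\le n$ and $k_*<n$, we have $b_0\le1+n/p<n/2$. Lemma \ref{point} gives $A_2$ with $\kappa_{A_2}(p)\le1$ and $\kappa_{A_2}(r)=1+s$. The matrix $A$ of Lemma \ref{glue} then satisfies $\kappa_A(p)=1$ and $\kappa_A(r)=1+s$. Since $\kappa_A$ is strictly increasing where positive, $p_+(L)=p$ and $r_s(L)=r$. \qed

\section{Proof of Lemma \ref{runge}}\label{sec:runge}

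Every choice below depends only on $\ep,\alpha,p,n,\lambda,\Lambda$. Let $\Phi$ be as in \eqref{rep} and put $w(s)=e^{-sL}\Phi$. By the Gaffney estimates, for all $s>0$, all $i\ge0$ and all $h$ vanishing on $2.6Q$,
\begin{equation}\label{gaff}
\|L^iw(s)\|_*\le C_ie^{-c_i/s},\qquad\|e^{-sL}h\|_*\lesssim e^{-c/s}\|h\|_2 .
\end{equation}
In particular $\|Th\|_*\lesssim\|h\|_2$.

Since $n\ge3$, Sobolev's inequality gives $\|v\|_{L^2(U)}\lesssim\|\nabla v\|_2$ for $v\in H^1(\RR^n)$. Together with analyticity of the semigroup, this gives $\|e^{-s_0L}(\eta u)\|_*\lesssim s_0^{-1/2}$ for $s_0\ge1$. By \eqref{rep}, we can fix $s_0$ such that
\[
\Big\|u-\int_0^{s_0}w(s)\,ds\Big\|_*\le\ep/4 .
\]

For a polynomial $\Pi$, the substitution $\sigma=1/s$ gives
\begin{multline*}
\int_0^\infty\big|1_{(0,s_0)}(s)-s^{-1-\alpha}\Pi(1/s)\big|\,e^{-c_0/s}\,ds\\
=\int_0^\infty\big|\sigma^{-1-\alpha}1_{(1/s_0,\infty)}(\sigma)-\Pi(\sigma)\big|\,\sigma^{\alpha-1}e^{-c_0\sigma}\,d\sigma .
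\end{multline*}
By completeness of the Laguerre polynomials, we can choose $\Pi$ so that this is at most $\ep/(4C_0)$. Next, $L^iw=(-\partial_s)^iw$. Integrating by parts, which \eqref{gaff} justifies, we get on $U$
\[
\int_0^\infty L^iw(s)\,\frac{ds}{s^{1+\alpha}}=(-1)^i(1+\alpha)\cdots(i+\alpha)\int_0^\infty w(s)\,\frac{ds}{s^{1+\alpha+i}}.
\]
These constants are not zero. Hence there is a polynomial $\Pi_1$ such that
\begin{equation}\label{W}
W=\int_0^\infty\Pi_1(L)w(s)\,\frac{ds}{s^{1+\alpha}}\quad\text{satisfies}\quad\|u-W\|_*\le\ep/2 .
\end{equation}

Formally $W=T(\Pi_1(L)\Phi)$, and we now replace $\Pi_1(L)\Phi$ by a function. For small $\delta>0$ let $g=\Pi_1(L)w(\delta)$. For some $d$,
\[
\|g\|_{H^1}\le C\delta^{-d},\qquad\|g\|_{L^2(2.7Q)}\le Ce^{-c/\delta}.
\]
Let $f_1=\zeta g$, where $\zeta$ is smooth, vanishes on $2.65Q$ and equals $1$ outside $2.7Q$. Then
\[
Tf_1=\int_0^\delta e^{-sL}f_1\,\frac{ds}{s^{1+\alpha}}-\int_\delta^\infty e^{-sL}\big((1-\zeta)g\big)\,\frac{ds}{s^{1+\alpha}}+\int_{2\delta}^\infty\Pi_1(L)w(s)\,\frac{ds}{(s-\delta)^{1+\alpha}}.
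\]
In the norm $\|\cdot\|_*$, the first term is $O(e^{-c'/\delta})$ by \eqref{gaff}. So is the second, because $\|e^{-sL}h\|_*\lesssim\delta^{-n-1}\|h\|_2$ for $s\ge\delta$ and any $h\in L^2$. The distance from the third to $W$ is at most
\[
C\int_0^\infty e^{-c/s}\,\big|1_{(2\delta,\infty)}(s)(s-\delta)^{-1-\alpha}-s^{-1-\alpha}\big|\,ds,
\]
which tends to $0$ with $\delta$ by dominated convergence. Fix $\delta$ such that $\|Tf_1-W\|_*\le\ep/4$.

Finally, let $f$ be a mollification of $f_1$ at a small scale $\delta'$. It vanishes on $2.6Q$, and
\[
\|Tf-Tf_1\|_*\lesssim\|f-f_1\|_2\lesssim\delta'\|f_1\|_{H^1}.
\]
Fix $\delta'$ so that the left side is at most $\ep/4$. With \eqref{W} this gives $\|u-Tf\|_*\le\ep$, and Young's inequality gives $\|f\|_2+\|f\|_p\le C_\ep$. \qed

\end{document}
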